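# Cup-length estimate for inscribed quadrilaterals and the table problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the copies of a cyclic quadrilateral inscribed in a Jordan curve. We prove that every $C^1$ Jordan curve inscribes at least two copies of each cyclic quadrilateral other than the square, with no transversality assumption. We then show that the corresponding existence statements for tables are false. Fenn's table theorem fails for every rectangle of aspect ratio other than $1$ and $\sqrt3$, and the table conjecture on $S^2$ fails for a cubic polynomial.

## §1 Introduction and main results

Let $\gamma\subset\mathbb C$ be a Jordan curve, and let $Q$ be a cyclic quadrilateral with vertices $q_1,\dots,q_4$ in counterclockwise order. An *inscription* of $Q$ in $\gamma$ is a pair $(X,d)\in\mathbb C\times\mathbb C^*$ such that $X+q_jd\in\gamma$ for all $j$. The set of these four points is an *inscribed copy* of $Q$.

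Toeplitz asked whether every Jordan curve inscribes a square (see [Ma]). Greene and Lobb proved that every smooth Jordan curve inscribes every rectangle [GL1], and in fact every cyclic quadrilateral [GL2]. They identify inscriptions with intersection points of two Lagrangian tori. For rougher curves see [AI], [B].

A non-circular ellipse has one inscribed square and two inscribed rectangles of each other shape, since the sides must be parallel to its axes. So two is the best lower bound one can expect for non-square rectangles. Gao [Ga] obtained two copies for *generic* smooth curves by counting transverse intersections. For an arbitrary curve the two intersection points might merge, and to our knowledge this case has remained open.

The same gap separates Chekanov's theorem on transverse Lagrangian intersections [Ch] from Liu's cup-length estimate for degenerate ones [L]. We adapt Liu's argument to prove the following.

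**Theorem 1.** *Let $\gamma$ be a regular $C^1$ Jordan curve and let $Q$ be a cyclic quadrilateral which is not a square. Then $\gamma$ has at least two distinct inscribed copies of $Q$.*

In a *table problem* the size of $Q$ is also prescribed, and its vertices must lie on some level set of a given function. Fenn [Fe] proved the following. If $f\ge0$ is continuous on the plane and vanishes outside a compact convex disc $D$, then every square can be placed with its centre in $D$ so that $f$ takes one value at its four vertices. See also [Me]. We know of no earlier answer for any other rectangle.

**Theorem 2.** *Let $Q$ be a rectangle whose aspect ratio is neither $1$ nor $\sqrt3$. There are a round disc $D$ and a smooth function $f\ge 0$, vanishing outside $D$, such that $f$ is non-constant on the vertices of every congruent copy of $Q$ centred in $D$.*

The *table conjecture on $S^2$* [Ma] asserts that, given a function on $S^2$ and a square inscribed in $S^2$, some rotation of the square has its four vertices on one level set. Dyson [D] proved it for squares on a great circle, and Naseri Sadr [N] proved it for even functions. Karasev [K] disproved Makeev's version for general concyclic quadruples, which left the square undecided.

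**Theorem 3.** *The table conjecture on $S^2$ is false. For all small $\varepsilon\ne0$, the function*
$$h=x^3-\tfrac37x+\varepsilon(y+xz)$$
*is non-constant on the vertices of every square inscribed in $S^2$ with circumradius $\sqrt{6/7}$.*

The proof of Theorem 1 follows the scheme of [L], which builds on Schwarz [Sc]. We take discs of bounded energy, constrain them by a nonzero cup product, and stretch a neck through one of the constraints. The tori are those of [GL2], and the use of curves avoiding the diagonal comes from [GL3].

The new step is Lemma 3.3. It replaces the small-energy hypothesis of [L], and it both excludes bubbling and prevents the quadrilaterals from shrinking. We do not use the existence theorems of [GL1], [GL2].

The proofs of Theorems 2 and 3 are elementary and logically independent of Theorem 1. We start from functions having a whole family of solutions (compare Remark 4.3), and perturb it away.

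## §2 Holomorphic curves with boundary conditions

Place the intersection of the diagonals of $Q$ at $0$. By the intersecting chords theorem, after rotating and scaling we have
$$q_1=a,\qquad q_2=be^{i\theta},\qquad q_3=-a^{-1},\qquad q_4=-b^{-1}e^{i\theta},$$
with $a,b>0$ and $0<\theta<\pi$.

Parametrize the curve counterclockwise by a regular $1$-periodic map $\gamma:\mathbb R\to\mathbb C$. It bounds a domain $\Omega$ of area $A$. Put $\lambda_0=\frac12\operatorname{Im}(\bar z\,dz)$ and $f(x)=\int_0^x\gamma^*\lambda_0$, so that $f(x+1)=f(x)+A$.

The function
$$g(x,y)=\frac{\gamma(x)-\gamma(y)}{\sin\pi(x-y)}$$
extends to a continuous nowhere vanishing function on $\mathbb R^2$, which is smooth if $\gamma$ is. It is symmetric, $g(x+1,y)=-g(x,y)$, and $g(x,x)=\gamma'(x)/\pi$. Let $\Theta$ be a continuous argument of $g$. Since $\gamma'$ has winding number one,
$$\Theta(x,y)=\Theta(y,x),\qquad \Theta(x+j,y+k)=\Theta(x,y)+\pi(j+k)\quad (j,k\in\mathbb Z).\tag{2.1}$$

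For $\nu\in[0,1]$ put $\rho_\nu=a^{1-\nu}b^\nu$ and $\mu_\nu=(1+\rho_\nu^2)^{-1}$. Define $\iota_\nu(x,y)=(X,d)\in\mathbb C^2$ by
$$X+\rho_\nu e^{i\nu\theta}d=\gamma(x),\qquad X-\rho_\nu^{-1}e^{i\nu\theta}d=\gamma(y).$$
Then
$$d=\frac{\sin\pi(x-y)}{\rho_\nu+\rho_\nu^{-1}}\;e^{-i\nu\theta}g(x,y).\tag{2.2}$$
The image of $\iota_\nu$ is a torus $L_\nu$. The set $L_0\cap L_1$ consists of the circle $\Delta=\gamma\times\{0\}$ and the inscriptions of $Q$.

Let $\lambda$ be the sum of the forms $\lambda_0$ in the variables $X$ and $d$. The linear map
$$(X,d)\mapsto\Big(\sqrt{\mu_\nu}\,(X+\rho_\nu e^{i\nu\theta}d),\ \sqrt{1-\mu_\nu}\,(X-\rho_\nu^{-1}e^{i\nu\theta}d)\Big)$$
is unitary. Hence, regarding $\iota$ as a function of $(\nu,x,y)$,
$$\iota^*\lambda=dF+H\,d\nu,\qquad F_\nu(x,y)=\mu_\nu f(x)+(1-\mu_\nu)f(y),\tag{2.3}$$
for some function $H$. In particular each $L_\nu$ is Lagrangian. The shift $(x,y)\mapsto(x+1,y+1)$ adds $A$ to $F$ and preserves $H$. So $H$ is bounded over
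$$\mathcal S=\{(x,y)\in\mathbb R^2:\ 0<x-y<1\}.$$

Write an inscription as $P=\iota_0(x,y)=\iota_1(x',y')$ with $(x,y),(x',y')\in\mathcal S$. By (2.2), both $\Theta(x,y)$ and $\Theta(x',y')-\theta$ are arguments of $d$. After shifting $(x',y')$ we may assume
$$\Theta(x,y)=\Theta(x',y')-\theta.\tag{2.4}$$
This determines the two pairs up to a common shift. Thus the *action*
$$\mathcal A(P)=F_0(x,y)-F_1(x',y')$$
is a well-defined real number.

From now until Theorem 4.2 we assume that $\gamma$ is smooth, and we fix $p\in\mathbb R$.

For $R\ge1$ let $\Sigma_R\subset\mathbb C$ be the rectangle $[-R,R]\times[0,1]$ with two fixed caps attached, so that it is a smooth compact convex domain. We write $\zeta=s+it$. Choose a smooth function $\beta:\partial\Sigma_R\to[0,1]$ which is $0$ on the bottom side and $1$ on the top side, and whose restrictions to the caps do not depend on $R$. Fix a boundary point $\zeta_+$ of the right cap.

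For $\tau\in[0,1]$ let $\mathcal M(R,\tau)$ be the set of smooth maps $(x,y):\partial\Sigma_R\to\mathcal S$ such that $\iota_{\tau\beta}(x,y)$ extends to a holomorphic map $u=(X,d):\Sigma_R\to\mathbb C^2$, and
$$x(0)=p,\qquad x(\zeta_+)-y(\zeta_+)=\tfrac12.\tag{2.5}$$
We denote such an element by $u$. Its energy is $E(u)=\int|u'|^2=\int u^*d\lambda$.

**Lemma 2.1.** *There are $C,c_0>0$, independent of $R$ and $\tau$, such that every $u\in\mathcal M(R,\tau)$ satisfies*
$$|u|\le C,\qquad E(u)\le C,\qquad |d(\zeta_+)|\ge c_0.$$
*Moreover $d$ has no zeros, and it has a continuous argument on $\Sigma_R$ with*
$$\arg d=\Theta(x,y)-\theta\tau\beta\quad\text{on }\partial\Sigma_R.\tag{2.6}$$

*Proof.* The first bound is the maximum principle. Stokes' theorem and (2.3) give $E(u)=\tau\oint H\,d\beta$, which proves the second. The third follows from (2.2) and (2.5).

By (2.2), $d$ does not vanish on the boundary, and the right side of (2.6) is a single-valued argument for it there. The argument principle gives the last assertion. ∎

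## §3 Compactness and the cup product

Consider a sequence $u_n\in\mathcal M(R_n,\tau_n)$ in which either $R_n$ is constant, or $R_n\to\infty$ and $\tau_n=1$. Choose points $\zeta_n\in\partial\Sigma_{R_n}$ and scales $r_n$, with either $r_n=1$ or $r_n\to0$. Put
$$v_n(\zeta)=u_n(\zeta_n+r_n\zeta).$$
We keep the names $d_n,x_n,y_n$ for the rescaled functions.

After passing to a subsequence, the domains converge to a closed domain $\Sigma$, and the boundary parameter $\tau_n\beta$ converges to a function $\nu$ on $\partial\Sigma$. If $r_n\to0$, then $\Sigma$ is a half-plane and $\nu$ is constant. Otherwise $\Sigma$ is, up to translation, some $\Sigma_R$, the strip, or a half-strip closed by the left or the right cap.

We use the following standard form of Gromov compactness and removal of singularities for totally real boundary conditions; see [MS, Theorems 4.1.2 and 4.6.1], [Oh], [FZ]. Boundary conditions depending on the point of the domain are handled by passing to graphs. Bounded holomorphic maps have no interior bubbles.

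**Proposition 3.1.** *After passing to a further subsequence, there is a finite set $B\subset\partial\Sigma$ such that $v_n\to v$ in $C^\infty_{loc}(\Sigma\setminus B)$. The limit $v$ has finite energy, is smooth on all of $\Sigma$, and has boundary values in $L_\nu$. There is $\hbar>0$ such that $\liminf E(v_n|_U)\ge\hbar$ for every neighbourhood $U$ of a point of $B$.*

**Lemma 3.2.** *Let $\zeta_*\in\partial\Sigma$. Suppose there are $c_n>0$ such that $c_nd_n$ converges locally uniformly on a punctured neighbourhood of $\zeta_*$. If the limit extends continuously to $\zeta_*$ with a nonzero value, then $\zeta_*\notin B$.*

*Proof.* Suppose that $\zeta_*\in B$. Take a small half-disc $U$ about $\zeta_*$. Its boundary consists of an arc $I$ of the boundary of the domain and an inner arc $I'$. Below, "small" means arbitrarily small if we first shrink $U$ and then take $n$ large.

The limit $v$ is smooth, and $v_n\to v$ on $I'$. Hence the increment of $(x_n,y_n)$ along the positively oriented arc $I$ is an integer vector $(j,k)$ plus a small error. Since $0<x_n-y_n<1$, we have $|j-k|\le1$.

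By Stokes' theorem and (2.3),
$$E(v_n|_U)=A\big(\mu j+(1-\mu)k\big)+\text{a small error},$$
where $\mu\in(0,1)$ is the value of $\mu_\nu$ at the end of $I$. The left side is at least $\hbar/2$, so $\mu j+(1-\mu)k>0$. Together with $|j-k|\le1$, this gives $j+k\ge1$.

By (2.1) and (2.6), $\arg d_n$ increases along $I$ by at least $\pi$ minus a small error. By hypothesis its increment along $I'$ is small. This contradicts the fact that $d_n$ has no zeros. ∎

**Lemma 3.3.** *For every sequence $u_n$ as above, $\inf_n\min|d_n|>0$. Consequently $B$ is always empty.*

*Proof.* The second assertion follows from the first and Lemma 3.2 with $c_n=1$.

Suppose that $\varepsilon_n=\min|d_n|\to0$ along a subsequence. Since $d_n$ has no zeros, the minimum is attained at a boundary point $\zeta_n$. The holomorphic function $e_n=\varepsilon_n/d_n$ satisfies $|e_n|\le1$ and $|e_n(\zeta_n)|=1$.

Let $r'_n\in(0,1]$ be the largest radius such that $|e_n|\ge\frac12$ within distance $r_n'$ of $\zeta_n$. Passing to a subsequence, either $r'_n\to0$, and we put $r_n=r_n'$, or $r_n'$ is bounded below, and we put $r_n=1$. Apply Proposition 3.1.

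After rescaling we have $|d_n|\le2\varepsilon_n$ on a fixed half-disc. So the limit has the form $v=(X,0)$, where $X$ is a bounded holomorphic function with boundary values $\gamma(x)$. The maximum principle for bounded functions, applied to polynomials in $X$, gives $X(\Sigma)\subset\overline\Omega$.

By (2.2), the functions $e_n$ satisfy the linear boundary condition
$$e_n\,g(x_n,y_n)\,e^{-i\theta\tau_n\beta}\in\mathbb R.$$
Away from $B$ the corresponding real lines converge smoothly. By the boundary estimates for this linear problem, a subsequence of $e_n$ converges in $C^\infty_{loc}(\Sigma\setminus B)$. Its limit $e$ is bounded and not identically zero, and
$$e\,\gamma'(x)\,e^{-i\theta\nu}\in\mathbb R\quad\text{on }\partial\Sigma\setminus B.$$

Let $\varphi$ be a Riemann map from $\Omega$ to the unit disc, which is smooth up to the boundary. Put $V=i\varphi/\varphi'$. Along $\gamma$ the function $V$ is a nonzero real multiple of $\gamma'$. Its only zero is the point $o=\varphi^{-1}(0)$.

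Let $\Phi$ be a holomorphic function on $\Sigma$ whose imaginary part is the bounded harmonic extension of $\theta\nu$. On a strip-like end we have $\nu=0$ on the bottom and $\nu=1$ on the top, so $\Phi=\theta\zeta+O(1)$ there.

The function $eV(X)e^{-\Phi}$ is real on $\partial\Sigma\setminus B$. Map $\Sigma$ conformally to the disc and reflect. The singularities at $B$, and at infinity in the half-plane case, are bounded and hence removable. On a strip-like end the function is $O(e^{\theta|s|})$, while a local coordinate at that end has modulus $e^{-\pi|s|}$. Since $\theta<\pi$, these singularities are removable too. The function is therefore constant:
$$e\,V(X)=c\,e^{\Phi},\qquad c\ne0.\tag{3.1}$$

The left side of (3.1) is bounded and $\theta>0$. So $\Sigma$ has no end on which $s\to+\infty$. Formula (3.1) also shows that $X$ omits the value $o$, and that $e$ extends continuously and without zeros across $B$. Lemma 3.2 with $c_n=1/\varepsilon_n$ now gives $B=\varnothing$. Two cases remain.

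If $\Sigma$ contains the right cap, then $d_n(\zeta_+)\to0$. This contradicts Lemma 2.1.

If $\Sigma$ is a half-plane, then $X$ extends, by removal of singularities, to a holomorphic disc with boundary on $\gamma$. It omits $o$, so it has degree zero and is constant. By (3.1), $e$ is constant. However, $|e_n(0)|=1$, and by the choice of $r_n$ we have $|e_n|=\frac12$ at some point of the closed unit half-disc. This contradicts uniform convergence. ∎

The two conditions in (2.5) represent a class in $H^1(L_0;\mathbb Z_2)$ and a class in $H^1(L_0,\Delta;\mathbb Z_2)$. Their cup product generates $H^2(L_0,\Delta;\mathbb Z_2)$. The next theorem says that this count survives the deformation of the boundary condition.

**Theorem 3.4.** *For every $R\ge1$, the space $\mathcal M(R,1)$ is nonempty.*

*Proof.* Let $\mathcal U$ be the open set of $\mathcal S$-valued maps in the Sobolev space $W^{2,2}(\partial\Sigma_R,\mathbb R^2)$. Let $\mathcal O\subset W^{2,2}(\partial\Sigma_R,\mathbb C^2)$ be the closed subspace of boundary values of holomorphic maps. Define
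$$\mathcal F_\tau:\mathcal U\to\big(W^{2,2}(\partial\Sigma_R,\mathbb C^2)/\mathcal O\big)\times\mathbb R^2,$$
$$\mathcal F_\tau(x,y)=\Big([\iota_{\tau\beta}(x,y)],\ x(0)-p,\ (x-y)(\zeta_+)-\tfrac12\Big).$$
This is a smooth family of maps. By boundary regularity, the zero set of $\mathcal F_\tau$ is $\mathcal M(R,\tau)$.

The linearization of the first component is a Riemann–Hilbert problem in $\mathbb C^2$. Its loop of totally real planes is contractible, since $(\tau\beta,x,y)$ takes values in the contractible set $[0,1]\times\mathcal S$. It therefore has index $2$, and $\mathcal F_\tau$ is Fredholm of index $0$.

By Lemma 3.3, the union of the zero sets for $\tau\in[0,1]$ is compact in $[0,1]\times\mathcal U$. Here the bound on $|d|$ keeps $x-y$ away from $0$ and $1$, and the condition $x(0)=p$ fixes the lift.

For $\tau=0$ every solution has zero energy. So the only solution is the constant $(p,p-\frac12)$. An element of the kernel of its linearization is a pair of real functions which extend holomorphically. These are constant, and they vanish by (2.5). Thus the solution is nondegenerate.

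Homotopy invariance of the mod $2$ degree [Sm] shows that $\mathcal F_1$ has a zero. ∎

## §4 The proof of the main result

We now let $R\to\infty$. The marked point $0$ stays in the middle of the neck.

**Proposition 4.1.** *Let $\gamma$ be smooth and $p\in\mathbb R$. There are inscriptions $P_-,P_+$ and a holomorphic map $u=(X,d):\mathbb R\times[0,1]\to\mathbb C^2$ with the following properties.*

(i) *$u(s)\in L_0$ and $u(s+i)\in L_1$ for all $s\in\mathbb R$.*

(ii) *$X(0)+q_1d(0)=\gamma(p)$.*

(iii) *$u(s+it)\to P_\pm$, uniformly in $t$, along some sequences $s\to\pm\infty$.*

(iv) *$E(u)=\mathcal A(P_+)-\mathcal A(P_-)$.*

*Proof.* Choose $u_n\in\mathcal M(n,1)$. By Lemma 3.3, a subsequence converges in $C^\infty_{loc}$ to a bounded strip $u$ of finite energy with $|d|\ge c>0$. Properties (i) and (ii) pass to the limit.

The lifts on the bottom side converge because $x_n(0)=p$. Hence $\arg d_n$ converges, and by (2.1) and (2.6) the lifts on the top side converge too. So (2.6) holds for $u$.

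Since the energy is finite, there are sequences $s\to\pm\infty$ along which the length of $t\mapsto u(s+it)$ tends to zero. Subsequences of these paths converge to points $P_\pm\in L_0\cap L_1$ with $d\ne0$, that is, to inscriptions.

The variation of $\arg d$ along these paths tends to zero. So, after common shifts, the lifts at their two endpoints converge to pairs satisfying (2.4). Stokes' theorem and (2.3) give (iv). ∎

**Theorem 4.2.** *Let $\gamma$ be a regular $C^1$ Jordan curve and let $Q$ be a cyclic quadrilateral. Either $Q$ has infinitely many inscriptions in $\gamma$, or it has two inscriptions with different actions. If $Q$ is not a square, there are at least two distinct inscribed copies.*

*Proof.* Assume that there are only finitely many inscriptions. Choose $p$ so that $\gamma(p)$ is not the first vertex $X+q_1d$ of any of them. Choose smooth curves $\gamma_k\to\gamma$ in $C^1$. The associated functions $g_k$ converge uniformly to $g$.

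Inscriptions in $\gamma_k$ cannot shrink to a point as $k\to\infty$. Otherwise, by (2.2), both diagonals would become parallel to one tangent line of $\gamma$, although they make the angle $\theta\in(0,\pi)$.

Apply Proposition 4.1 to $\gamma_k$, obtaining $u_k$ and $P^k_\pm$. After passing to a subsequence, $P^k_\pm$ converge to inscriptions $P_\pm$ in $\gamma$, and the actions converge. We claim that $\mathcal A(P_-)\neq\mathcal A(P_+)$.

Suppose not. Then $E_k=E(u_k)\to0$. The mean value inequality gives $|u_k'|\le C\sqrt{E_k}$ on the line $t=\frac12$. Every unit interval contains an $s$ for which the path $t\mapsto u_k(s+it)$ has length at most $\sqrt{E_k}$. Call such an $s$ good.

It follows that the image of the line $t=\frac12$ lies within $o(1)$ of both $L_0$ and $L_1$, and hence within $o(1)$ of $L_0\cap L_1$. This image is connected and accumulates at $P_+^k$. Since $P_+$ is isolated in $L_0\cap L_1$, the whole image lies within $o(1)$ of $P_+$.

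Choose good values $s_1\in[-2,-1]$ and $s_2\in[1,2]$. Consider the holomorphic function $z_k=X_k+q_1d_k$ on $[s_1,s_2]\times[0,\frac12]$. Fix a closed disc $K$ about the first vertex of $P_+$, with $\gamma(p)\notin K$. For large $k$, the function $z_k$ maps the bottom side into $\gamma_k$ and the other three sides into $K$. Also $z_k(0)=\gamma_k(p)\notin K$.

By the open mapping theorem, the image of $z_k$ contains a component of $\mathbb C\setminus(\gamma_k\cup K)$ adjacent to $\gamma_k(p)$. Since $\gamma_k\to\gamma$ in $C^1$, the area of such a component is bounded below. But the area of the image is at most $(1+a^2)E_k\to0$. This proves the claim.

It remains to pass from inscriptions to copies. Each copy comes from at most four inscriptions, which settles the case of infinitely many. Two different inscriptions with the same vertex set differ by a nontrivial rotation preserving $Q$. If $Q$ is not a square, this forces $Q$ to be a rectangle and the inscriptions to be $(X,d)$ and $(X,-d)$.

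For a rectangle $\mu_0=\mu_1=\frac12$. Replacing $d$ by $-d$ replaces $(x,y)$ by $(y+1,x)$ and $(x',y')$ by $(y'+1,x')$. By (2.1) this preserves (2.4), and it adds $A/2$ to both $F_0$ and $F_1$. So the action is unchanged. Inscriptions with different actions therefore give different copies. ∎

This proves Theorem 1.

**Remark 4.3.** For a smooth curve, Proposition 4.1 gives a sharper alternative. Either two inscriptions have different actions, or every point of $\gamma$ is the first vertex of an inscription. Indeed, if all actions agree, then the strip $u$ is constant for every $p$. The circle realizes the second case.

## §5 The table problems

For Theorem 2 we perturb a radial hill. Its level rectangles of the given size are all inscribed in one circle, so they form the degenerate family of Remark 4.3.

*Proof of Theorem 2.* Scale $Q$ so that its copies have vertices
$$m\pm e^{i\alpha},\qquad m\pm e^{i(\alpha+\theta)},$$
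where $0<\theta<\pi/2$ and $\theta\ne\pi/3$. Put $k=5$ if $\theta=\pi/6$, and $k=3$ otherwise. Then
$$\cos k\theta\ne\cos\theta,\qquad e^{4ik\theta}\ne1.\tag{5.1}$$

Let $D=\{|z|\le\rho\}$ with $\rho$ large. Choose a smooth radial function $\psi(|z|)$ which vanishes outside $D$, where $\psi$ is strictly decreasing on $[0,\rho]$ and has slope $-1$ near $1$.

A copy of $Q$ centred in $D$ has a vertex in the interior of $D$. Otherwise $|\operatorname{Re}(me^{-i\varphi})|\le\frac12$ for $\varphi=\alpha$ and $\varphi=\alpha+\theta$, which bounds $|m|$ independently of $\rho$ and is impossible for large $\rho$. So the level copies for $\psi$ are exactly those with $m=0$.

Use polar coordinates $(r,\varphi)$, and put
$$\xi(\varphi)=\cos k\varphi,\qquad W(\varphi)=1+\eta\sin2k\varphi.$$
Let $K$ be a $\pi$-periodic function to be chosen below. Using a fixed radial cut-off supported near $r=1$, perturb $\psi$ to a function $f\geq0$ satisfying
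$$f=\psi(1)-W(\varphi)\big(r-1-\varepsilon\xi(\varphi)\big)+\varepsilon^2K(\varphi)\quad\text{near }r=1.$$
We first fix a small $\eta>0$, then choose $K$, and finally let $\varepsilon\to0$.

By compactness, every level copy for $f$ has $m$ near $0$. Consider the two equations
$$f(m+e^{i\varphi})=f(m-e^{i\varphi}),\qquad\varphi=\alpha,\ \alpha+\theta.$$
By the implicit function theorem they have a unique solution $m(\alpha,\varepsilon)$ near $0$. For $\varepsilon=0$ the function $f$ is even, so $m=\varepsilon m_1(\alpha)+O(\varepsilon^2)$, uniformly in $\alpha$.

For either value of $\varphi$, put $y=\operatorname{Im}(m_1e^{-i\varphi})$. Since $k$ is odd, at the two vertices $m\pm e^{i\varphi}$ we have
$$r-1-\varepsilon\xi=\pm\big(\operatorname{Re}(me^{-i\varphi})-\varepsilon\xi(\varphi)\big)+\varepsilon^2\big(\tfrac12y^2-\xi'(\varphi)y\big)+O(\varepsilon^3).$$
Equality of their heights gives $\operatorname{Re}(me^{-i\varphi})=\varepsilon\xi(\varphi)+O(\varepsilon^3)$. Their common height is then
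$$\psi(1)+\varepsilon^2\Big(K(\varphi)-W(\varphi)\big(\tfrac12y^2-\xi'(\varphi)y\big)\Big)+O(\varepsilon^3).$$

The relations $\operatorname{Re}(m_1e^{-i\varphi})=\xi(\varphi)$ determine $m_1$. They give $y=y_+(\alpha)$ on the first diagonal and $y=y_-(\alpha+\theta)$ on the second, where
$$y_\pm(\varphi)=\pm\frac{\xi(\varphi\pm\theta)-\xi(\varphi)\cos\theta}{\sin\theta}.$$
Put $B_\pm=\frac12y_\pm^2-\xi'y_\pm$. The heights of the two diagonals differ by
$$\varepsilon^2\big(K(\alpha)-K(\alpha+\theta)+\Xi(\alpha)\big)+O(\varepsilon^3),\tag{5.2}$$
where $\Xi(\alpha)=(WB_-)(\alpha+\theta)-(WB_+)(\alpha)$.

We compute
$$B_+-B_-=(y_+-y_-)\Big(\frac{y_++y_-}2-\xi'\Big)=C\,\xi\xi',$$
$$C=\frac{2(\cos k\theta-\cos\theta)}{\sin\theta}\Big(\frac{\sin k\theta}{k\sin\theta}-1\Big).$$
Here $C\ne0$, by (5.1) and the inequality $|\sin k\theta|<k\sin\theta$. Since $\xi\xi'=-\frac k2\sin2k\varphi$, the mean of $\Xi$ is $Ck\eta/4\ne0$.

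The other frequencies occurring in $\Xi$ are $\pm2k$ and $\pm4k$. By (5.1) we can choose a trigonometric polynomial $K$ with these frequencies which cancels them in (5.2). The difference of heights is then $\varepsilon^2Ck\eta/4+O(\varepsilon^3)$. For small $\varepsilon\neq0$ it is nonzero for every $\alpha$. ∎

On the sphere we start from a function for which the level squares centred at the two poles are joined by a family of level squares.

*Proof of Theorem 3.* Put $c=1/\sqrt7$ and $r=\sqrt{6/7}$, and let
$$v_1=(r,0,c),\quad v_2=(0,r,c),\quad v_3=(-r,0,c),\quad v_4=(0,-r,c).$$
Let $\varrho\in SO(3)$ have rows $\mathbf a,\mathbf b,\mathbf n$. For a function $h$, write $h_j=h(\varrho v_j)$ and
$$T_h(\varrho)=\Big(\frac{h_1-h_3}{2rc},\ \frac{h_4-h_2}{2rc},\ \frac{h_1+h_3-h_2-h_4}{2r^2}\Big).$$
The rotated square is level exactly when $T_h(\varrho)=0$.

Put $\Lambda=\operatorname{diag}(1,-1,0)$ and $\mathbf k=(0,0,1)$. Using $r^2=6c^2$ and $|\mathbf a|=1$, direct substitution gives
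$$T_{x^3-3x/7}=3c\,(a_1^2-a_2^2)\,\mathbf a,\tag{5.3}$$
$$T_{y+xz}=c^{-1}\Lambda\mathbf b+n_3\Lambda\mathbf a+a_3\Lambda\mathbf n+\langle\Lambda\mathbf a,\mathbf n\rangle\,\mathbf k.\tag{5.4}$$

Let $\Pi$ be the orthogonal projection onto $\mathbf a^\perp$. We claim that $\Pi\,T_{y+xz}\ne0$ whenever $a_1^2=a_2^2$.

In that case $\mathbf a=\sigma\mathbf e+w\mathbf k$, where $\mathbf e=(1,\pm1,0)/\sqrt2$ and $\sigma^2+w^2=1$. The vectors
$$\mathbf e'=\Lambda\mathbf e,\qquad \mathbf m=w\mathbf e-\sigma\mathbf k$$
form an orthonormal basis of $\mathbf a^\perp$. Let $S$ be the isometry of $\mathbf a^\perp$ which exchanges them. We have
$$\Pi\Lambda=wS\ \text{ on }\mathbf a^\perp,\qquad \Lambda\mathbf a=\sigma\mathbf e',\qquad \Pi\mathbf k=-\sigma\mathbf m.$$
Substituting in (5.4) gives
$$\Pi\,T_{y+xz}=S\big(c^{-1}w\,\mathbf b+(2w^2-1)\,\mathbf n\big).$$
The vectors $\mathbf b$ and $\mathbf n$ are orthonormal, and $w$ and $2w^2-1$ never vanish together. This proves the claim.

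Now suppose that level squares $\varrho_j$ exist for a sequence of nonzero $\varepsilon_j\to0$. By (5.3), we have $\Pi\,T_{y+xz}=0$ at each $\varrho_j$, and $a_1^2-a_2^2\to0$. A limit point of the $\varrho_j$ contradicts the claim. ∎

**Remark 5.1.** By compactness of $SO(3)$, the same function $h$ is a counterexample for every quadruple sufficiently close to this square. This includes an interval of sizes of squares.

We do not determine all the sizes for which the spherical conjecture fails, nor whether Fenn's theorem holds for the aspect ratio $\sqrt3$. Theorem 1 does not address Toeplitz's problem for continuous curves.
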